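\documentclass[10pt,DIV=10,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stat}{\mathrm{st}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Landau damping to partially locked states in the Kuramoto model
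  with low regularity and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Linearly stable partially locked states of the Kuramoto model are known
  to be nonlinearly stable if the perturbation has $b>3/2$ derivatives and
  the velocity distribution has more than $b+3$ derivatives. The known
  decay rate is $t^{1/2-b}$. We prove orbital asymptotic stability for all
  velocity distributions in $H^s$ with $s>1/2$, for perturbations without
  any regularity. For $s>1$ and $0<b\le s$ we show that the order
  parameter converges with the rate $t^{-b}$, which is optimal. The main
  tool is a nonlinear Plancherel inequality for the characteristics.
\end{abstract}

\section{Introduction}

The Kuramoto model \cite{K} describes the synchronisation of $N$
oscillators with phases $\theta_i\in\T=\R/2\pi\Z$ and frequencies
$\omega_i\in\R$ through
$\dot\theta_i=\omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i)$, where
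$K>0$. In the limit $N\to\infty$ the population becomes a probability
measure $f(t)$ on $\T\times\R$ solving
\begin{equation}\label{eq:pde}
  \partial_tf+\partial_\theta\Big(\big[\omega+K\Im(r(t)\ee^{-\ii\theta})\big]f\Big)=0,
  \qquad r(t)=\int\ee^{\ii\theta}\,\dd f(t).
\end{equation}
Every initial probability measure $f_\init$ has a unique global solution,
given by the push-forward along the characteristics \cite{L}. The function
$r$ is the order parameter. The equation commutes with the rotations
$(R_\Theta f)(\theta,\omega)=f(\theta+\Theta,\omega)$ and conserves the
$\omega$-marginal. We assume that this marginal has a density $g$, the
velocity distribution, and write
$f=f_\omega(\dd\theta)\,g(\omega)\,\dd\omega$.

A partially locked state is a stationary solution $f_\stat$ with order
parameter $r_\stat>0$ which, with $a=Kr_\stat$, has the form
\begin{equation}\label{eq:pls}
  f_{\stat,\omega}=
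  \begin{dcases}
    \delta_{\arcsin(\omega/a)}&\text{if }|\omega|\le a,\\
    \frac{\sqrt{\omega^2-a^2}}{2\pi|\omega-a\sin\theta|}\,\dd\theta&\text{if }|\omega|>a.
  \end{dcases}
\end{equation}
The oscillators with $|\omega|\le a$ are called locked and the others
drifting.

Landau damping around the homogeneous state was proved in
\cite{C,FGG,D16,BCM}. For strong coupling and compactly supported $g$,
convergence to fully locked states is shown in \cite{CCHKK,MP}. For
partially locked states, Mirollo and Strogatz \cite{MS} analysed the
spectrum, and Dietert, Fernandez and G\'erard-Varet \cite{DFG} proved that
linear stability implies nonlinear stability in analytic regularity.
Finite regularity was reached by Dietert \cite{D17}, see also the review
\cite{DF}. He measures the perturbation $\mu=f_\init-f_\stat$ by
\begin{equation*}
  \|\mu\|_{p_b}^2=\sum_{\ell\ge1}\frac1\ell\int_0^\infty
  \big(|u_\ell|^2+|\partial_\xi u_\ell|^2\big)(1+\xi)^{2b}\,\dd\xi,
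  \qquad u_\ell(\xi)=\int\ee^{\ii\ell\theta+\ii\omega\xi}\,\dd\mu .
\end{equation*}
His theorem assumes that $\|\mu\|_{p_b}$ is small for some $b>3/2$ and that
$g$ lies in a weighted version of $H^s(\R)$ with $s>b+3$, or with $s>b+5$
if $b\le3$. It shows that, up to a converging rotation, the order parameter
of the perturbation is $O(t^{1/2-b})$. As far as we know, this is the best
result so far. It is suggested in \cite{D17} that the regularity asked of
the perturbation may be optimal.

We show that the assumptions can be weakened considerably and that the
rate is $t^{-b}$. We observe the solution from a test oscillator with
frequency zero, that is, we define $\Theta$ and $\eta$ by
\begin{equation}\label{eq:frame}
  \dot\Theta=K\Im\big(r\ee^{-\ii\Theta}\big),\quad\Theta(0)=0,
  \qquad\eta=r\ee^{-\ii\Theta}-r_\stat .
\end{equation}
Then $\big||r|-r_\stat\big|\le|\eta|$ and $|\dot\Theta|\le K|\eta|$. The
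linear stability condition is the one of \cite{DFG,D17} and is recalled in
Definition~\ref{def:stable}.

\begin{theorem}\label{thm:main}
  Let $s>1/2$ and let $f_\stat$ be a linearly stable partially locked
  state with $g\in H^s(\R)$. There are $\delta,C>0$ such that the
  following holds for every $f_\init$ with velocity distribution $g$ and
  $\|\mu\|_{p_0}\le\delta$.
  \begin{enumerate}
  \item[(i)] $R_{\Theta(t)}f(t)$ converges weakly to $f_\stat$ as
    $t\to\infty$, and for all $0\le b\le s$
    \begin{equation*}
      |\eta(t)|\le C(1+t)^{-b}\|\mu\|_{p_b}.
    \end{equation*}
  \item[(ii)] If $s>1$, $0<b\le s$ and $\|\mu\|_{p_b}<\infty$, then
    $\Theta(t)$ has a limit $\Theta_\infty$. With
    $r_\infty=r_\stat\ee^{\ii\Theta_\infty}$ and a constant $C_b$
    independent of $f_\init$,
    \begin{equation*}
      |r(t)-r_\infty|+|\Theta(t)-\Theta_\infty|\le C_b(1+t)^{-b}\|\mu\|_{p_b}.
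    \end{equation*}
  \end{enumerate}
\end{theorem}

Part (ii) covers the whole range of \cite{D17} with a better rate, and the
time-dependent rotation used there can be replaced by a fixed one.
Smallness is only needed for $b=0$. For orbital stability the Fourier norm
can be avoided altogether. Let
\begin{equation*}
  \W=\int_\R W_1(f_{\init,\omega},f_{\stat,\omega})\,g(\omega)\,\dd\omega,
\end{equation*}
where $W_1$ is the Wasserstein distance on $\T$. This is a fibred distance
as in \cite{MP}, and it is dominated by the total variation of $\mu$.

\begin{theorem}\label{thm:rough}
  Let $f_\stat$ be as in Theorem~\ref{thm:main}. There are $\delta,C>0$
  such that $\sup_t|\eta(t)|\le C\W^{1/3}$ for every $f_\init$ with
  velocity distribution $g$ and $\W\le\delta$. If in addition
  \begin{equation}\label{eq:atoms}
    \text{for a.e.\ $\omega$, every atom of $f_{\init,\omega}$ is an atom of $f_{\stat,\omega}$,}
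  \end{equation}
  then $R_{\Theta(t)}f(t)$ converges weakly to $f_\stat$.
\end{theorem}

Condition \eqref{eq:atoms} holds for every $f_\init\in L^1(\T\times\R)$.
It excludes oscillators placed at the unstable fixed point. Finally, the
rate cannot be improved as soon as there are drifting oscillators.

\begin{proposition}\label{prop:sharp}
  Let $f_\stat$ be as in Theorem~\ref{thm:main}, let $0\le b\le s$, and
  assume that $g\not\equiv0$ on $\{|\omega|>a\}$. There is $c_0>0$ such
  that for every large $t$ there are initial data with velocity
  distribution $g$ and arbitrarily small $\|\mu\|_{p_b}\ne0$ for which
  $\sup_{[t/2,t]}|\eta|\ge c_0t^{-b}\|\mu\|_{p_b}$. If $s>1$ and $b>0$,
  then also $\sup_{[t/4,t]}|r-r_\infty|\ge c_0t^{-b}\|\mu\|_{p_b}$.
\end{proposition}

The threshold $s>1/2$ is the one at which $H^s$ ensures that $g$ is
bounded. For $1/2<s\le1$, and for $b=0$, we only prove convergence modulo
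rotations and leave open whether $\Theta$ converges. We do not prove that
the condition $b\le s$ is necessary.

From \cite{D17} we take the Volterra equation for the order parameter and
the idea of evolving the perturbation under the nonlinear transport. We
also use two classical facts: the characteristic flow consists of M\"obius
maps \cite{WS,MMS}, and it extends to complex frequencies \cite{OA}. The
new ingredient is an $L^2(\dd\omega)$ bound for the full nonlinear response
of $f_\stat$ to an arbitrary order parameter. It follows from a sum rule in
the style of Deift--Killip \cite{DK} and Killip--Simon \cite{KS}, and is an
analogue, with a spectral gap, of the nonlinear Plancherel identity for
Krein systems \cite{De}.

\section{Overview and setup}

Throughout, $g\in H^s(\R)$ with $s>1/2$, and we write
$\av v=\int_\R vg\,\dd\omega$. Constants in $\lesssim$ depend only on $K$,
$r_\stat$, $g$ and $s$, unless a subscript says otherwise. The Hardy spaces
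of the upper half-plane $\C_+$ are $\Ha^2$ and $\Ha^\infty$, and
$\|v\|_\sigma=\|v(\cdot+\ii\sigma)\|_{L^2(\R)}$.

Put $k=K\eta$ and $h=a+k$, so that $\dot\Theta=\Im k$. Along the
characteristics, $z=\ee^{\ii(\theta-\Theta)}$ solves
\begin{equation}\label{eq:riccati}
  \dot z=\ii(\omega-\Im k)z+\tfrac12(h-\bar hz^2)
  =\ii\omega z+\tfrac a2(1-z^2)+V_k(z),
  \qquad V_k(z)=\tfrac12(1-z)(k+\bar kz).
\end{equation}
We study this equation for an arbitrary locally bounded measurable
\emph{control} $k$, extended by zero to negative times. For
$\Im\omega\ge0$ its flow $\Phi_{\tau\to t}(\cdot,\omega)$ is a M\"obius map
of the closed unit disc into itself, holomorphic in $\omega$, and an
automorphism of the disc for real $\omega$. We write
$\Phi_t=\Phi_{0\to t}$ and denote the $z$-derivative by a prime.

Let $\lambda=\sqrt{a^2-\omega^2}$ be the branch with $\Re\lambda>0$ on
$\C_+$, extended continuously to $\R$, and set
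$\beta=(\ii\omega+\lambda)/a$ and $\chi=1+\beta^2$. Then $\beta$ is a fixed
point of \eqref{eq:riccati} for $k=0$. On $\C_+$ we have $|\beta|<1$ and,
from $2\lambda=a(\beta^{-1}+\beta)$ and $-2\ii\omega=a(\beta^{-1}-\beta)$,
\begin{equation}\label{eq:beta}
  a\chi=2\lambda\beta,\qquad
  \frac{\ii\lambda}\omega=\frac\chi{1-\beta^2},\qquad
  \Re\lambda=\frac{1+|\beta|^2}{1-|\beta|^2}\,\Im\omega,\qquad
  |\beta|\le\frac a{|\omega|}.
\end{equation}
In particular $\beta\in\Ha^2$. For locked $\omega$ we have
$\beta=\ee^{\ii\psi}$ with $\psi=\arcsin(\omega/a)$. For drifting $\omega$
both $\lambda$ and $\beta$ are imaginary, and \eqref{eq:pls} is the Poisson
kernel at $\beta$. In both cases the $f_{\stat,\omega}$-average of a
function holomorphic near the closed disc is its value at $\beta$. Hence
$r_\stat=\av\beta$ and
\begin{equation}\label{eq:split}
  \eta(t)=\av{w_0(t)}+F(t),\qquad
  F(t)=\int\Phi_t(\ee^{\ii\theta},\omega)\,\dd\mu,
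\end{equation}
where $\alpha_\tau(t)=\Phi_{\tau\to t}(\beta)$ and
$w_\tau=\alpha_\tau-\beta$. The first term is the response of the
stationary state and $F$ is the forcing. The response satisfies
\begin{equation}\label{eq:w}
  \partial_tw_\tau=-\lambda w_\tau-\tfrac a2w_\tau^2+V_k(\alpha_\tau),
  \qquad w_\tau(\tau)=0.
\end{equation}

Linearising \eqref{eq:w} turns \eqref{eq:split} into the Volterra equation
$\eta=\Ke\star\eta+F$ with the real-linear kernel
\begin{equation*}
  \Ke(\tau)\eta=\av{\ee^{-\lambda\tau}V_{K\eta}(\beta)}
  =\tfrac K2\big[(\kappa_0-\kappa_1)(\tau)\,\eta+(\kappa_1-\kappa_2)(\tau)\,\bar\eta\big],
  \qquad\kappa_m(\tau)=\av{\beta^m\ee^{-\lambda\tau}}.
\end{equation*}
The terms with $\kappa_1$ come from the rotating frame. Let
$J_m=\Lap\kappa_m$ be the Laplace transforms and
$J^\sharp(\zeta)=\overline{J(\bar\zeta)}$. Without rotation the
characteristic determinant is
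\begin{equation*}
  D=\big(1-\tfrac K2J_0\big)\big(1-\tfrac K2J_0^\sharp\big)-\tfrac{K^2}4J_2J_2^\sharp .
\end{equation*}
This is the determinant of \cite{D17}, computed in the coordinates
$(\eta,\bar\eta)$ as in \cite{DFG,DF}.

\begin{definition}\label{def:stable}
  The state $f_\stat$ is linearly stable if $D(\zeta)\ne0$ for all
  $\zeta\ne0$ with $\Re\zeta\ge0$, and
  $\lim_{\zeta\to0}D(\zeta)/\zeta\ne0$.
\end{definition}

The frame \eqref{eq:frame} removes the neutral mode at $\zeta=0$.

\begin{lemma}\label{lem:linear}
  The functions $\kappa_m$ are integrable and $D(\zeta)/\zeta$ extends
  continuously to $\Re\zeta\ge0$. If $f_\stat$ is linearly stable, then
  $\Id-\int_0^\infty\Ke$ is invertible, and there is $M$ with the following
  property. For every large $T$ there are $\gamma>0$ and a kernel $R_T$
  with $1+\int_0^\infty\ee^{\gamma\tau}|R_T|\,\dd\tau\le M$ such that
  $\eta=(\Ke1_{[0,T]})\star\eta+G$ implies $\eta=G+R_T\star G$.
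\end{lemma}

The forcing can be bounded uniformly in the control. Let
\begin{equation*}
  E(t)^2=\sum_{\ell\ge1}\frac1\ell\int_t^\infty\big(|u_\ell|^2+|\partial_\xi u_\ell|^2\big)\,\dd\xi,
  \qquad\text{so that}\quad E(t)\le(1+t)^{-b}\|\mu\|_{p_b}.
\end{equation*}
Part (a) of the next lemma is a dual form of the energy estimate in
\cite{D17}.

\begin{lemma}\label{lem:forcing}
  The following holds for every control.
  \begin{enumerate}
  \item[(a)] $|F(t)|^2+\int_t^\infty|F|^2\lesssim E(t)^2$.
  \item[(b)] $|F(t)|\lesssim\W^{1/3}$.
  \item[(c)] If $\|\mu\|_{p_0}<\infty$ or if \eqref{eq:atoms} holds, then
    $\int\Phi_t^n\,\ee^{\ii\omega\xi}\,\dd\mu\to0$ as $t\to\infty$, for all
    $n\ge1$ and $\xi\in\R$.
  \end{enumerate}
\end{lemma}

For the response we introduce, with principal logarithms,
\begin{equation}\label{eq:Psi}
  L_\tau=\log(1+\alpha_\tau\beta)-\log\chi,\qquad
  \Psi_\tau(t)=2L_\tau(t)+\int_\tau^t\Big(\bar hw_\tau-\frac a\lambda V_k(\beta)\Big)\,\dd t'.
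\end{equation}
The key estimate needs no smallness.

\begin{proposition}\label{prop:plancherel}
  For every control and $\tau\le t$ we have $w_\tau(t)\in\Ha^2$ and
  \begin{equation*}
    \|w_\tau(t)\|_0\lesssim\|k\|_{L^2(\tau,t)},\qquad
    \|\Psi_\tau(t)\|_\sigma\lesssim\sigma^{-1}\|k\|_{L^2(\tau,t)}^2
    \quad\text{for }0<\sigma\le1.
  \end{equation*}
\end{proposition}

The part of $w_0(t)$ that was created before time $t-S$ only sees the
Fourier modes of $g$ beyond $S$. By the first inequality it contributes at
most $S^{1/2-s}\sup|\eta|$ to $\eta$. Thus the memory is short for $s>1/2$,
and over a bounded time the response is linear up to a quadratic error.
This gives the next lemma.

\begin{lemma}\label{lem:eta}
  Let $f_\stat$ be linearly stable. There is $\varepsilon_0>0$ such that,
  if $|\eta|\le\varepsilon_0$ on $[0,t_*)$, then
  \begin{equation*}
    \|(1+t)^b\eta\|_{L^q(0,t_*)}\lesssim\|(1+t)^bF\|_{L^q(0,t_*)}
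  \end{equation*}
  in each of the following cases: $q=\infty$ and $0\le b\le s$; $q=2$ and
  $b=0$; $q=2$, $s>1$ and $0\le b\le s/2$. If $t_*=\infty$ and $F(t)\to0$,
  then $\eta(t)\to0$.
\end{lemma}

The angle $\Theta$ is a time integral of $\eta$, and integrating $|\eta|$
would lose decay. Instead we use that $\bar hz$ has an explicit primitive
along \eqref{eq:riccati}, up to terms independent of $z$.

\begin{lemma}\label{lem:phase}
  Let $f_\stat$ be linearly stable, $s>1$, $\|\mu\|_{p_0}<\infty$ and
  $\|\eta\|_{L^2(0,\infty)}\le1$. For $1\le t\le t_1\le t_2\le2t$,
  \begin{equation*}
    \Big|\int_{t_1}^{t_2}\eta\Big|\lesssim
    \sup_{[t/2,2t]}|\eta|+\int_{t/2}^{2t}|\eta|^2+t^{-s}\|\eta\|_{L^2(0,\infty)}
    +\sum_{j\ge0}\sqrt{1+j}\,E(2^jt).
  \end{equation*}
\end{lemma}

The theorems follow from these statements by a continuity argument.

\section{Characteristic flow and forcing}

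We start with three facts on Hardy spaces. Every $v\in\Ha^2$ has the form
$v=\int_0^\infty\tilde v(\xi)\ee^{\ii\omega\xi}\,\dd\xi$, with
$\|v\|_\sigma^2=2\pi\int|\tilde v|^2\ee^{-2\sigma\xi}\,\dd\xi$, and
$v\in\ee^{\ii\omega T}\Ha^2$ means that $\tilde v$ is supported in
$[T,\infty)$. For such $v$ and $T\ge0$, Parseval's identity gives
\begin{equation}\label{eq:pair1}
  |\av v|\lesssim(1+T)^{-s}\|v\|_0 .
\end{equation}
Splitting into the ranges $S\le1+\xi\le2S$ with $S=2^j(1+T)$, on which the
$L^2$ norm of $\tilde v$ is $\lesssim\|v\|_{1/S}$, we also get
\begin{equation}\label{eq:pair2}
  |\av v|\lesssim(1+T)^{1-s}\sup_{0<\sigma\le1/(1+T)}\sigma\|v\|_\sigma
  \qquad\text{if }s>1.
\end{equation}
Finally, approximating $m\in L^1(\R)$ by functions with compactly supported
Fourier transform shows that
\begin{equation}\label{eq:RL}
  \sup\Big\{\Big|\int vm\,\dd\omega\Big|:v\in\ee^{\ii\omega T}\Ha^\infty,\ |v|\le1\Big\}
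  \to0\qquad\text{as }T\to\infty.
\end{equation}

Next we collect the properties of the flow. Given $t_2$, let $c$ solve the
backward equation
\begin{equation}\label{eq:c}
  -\dot c=\ii(\omega-\Im k)c+\tfrac12(\bar h-hc^2),\qquad c(t_2)=0.
\end{equation}
It is holomorphic in $\omega\in\C_+$ and satisfies $|c|<1$.

\begin{lemma}\label{lem:flow}
  Let $\sigma=\Im\omega\ge0$.
  \begin{enumerate}
  \item[(i)] If $z_1,z_2$ are solutions of \eqref{eq:riccati} in the closed
    disc, holomorphic in $\omega$, then
    $(z_1-z_2)(t)=\ee^{\ii\omega(t-\tau)}q\cdot(z_1-z_2)(\tau)$ with
    $q\in\Ha^\infty$ and $|q|\le\exp\int_\tau^t|h|$.
  \item[(ii)] For $|z|<1$ we have
    $\dfrac{|\Phi_{\tau\to t}'(z)|}{1-|\Phi_{\tau\to t}(z)|^2}\le\dfrac{\ee^{-\sigma(t-\tau)}}{1-|z|^2}$.
  \item[(iii)] Let $\sigma>0$ and $|k|\le\varepsilon$ on $[\tau,t_2]$.
    Replace $k$ by $\nu k$ on this interval, with $\nu\in[0,1]$, and keep
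    $z(\tau)$ in the open disc fixed. Then
    $|\partial_\nu z|\le2\varepsilon\sigma^{-1}(1-|z|^2)$ on $[\tau,t_2]$,
    and the same holds for $c$.
  \item[(iv)] For every solution $z$ in the closed disc and $t_1\le t_2$,
    \begin{equation}\label{eq:primitive}
      \int_{t_1}^{t_2}\bar hz=\int_{t_1}^{t_2}hc+2\log\big(1+c(t_1)z(t_1)\big).
    \end{equation}
    For real $\omega$, the map $\Phi=\Phi_{t_1\to t_2}$ and $c=c(t_1)$
    satisfy $|\Phi(0)|=|c|$ and
    \begin{equation}\label{eq:mobius}
      |\Phi(z_1)-\Phi(z_2)|=\frac{(1-|c|^2)|z_1-z_2|}{|1+cz_1||1+cz_2|}
      \le\frac{2|z_1-z_2|}{|1+cz_2|}.
    \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  The difference $z_1-z_2$ solves a linear equation with coefficient
  $\ii(\omega-\Im k)-\bar h(z_1+z_2)/2$, which gives (i).

  From \eqref{eq:riccati} we compute
  \begin{equation}\label{eq:modulus}
    \frac\dd{\dd t}\log(1-|z|^2)=\frac{2\sigma|z|^2}{1-|z|^2}-\Re(\bar hz).
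  \end{equation}
  The derivative $p$ of $z$ with respect to the initial value, or to $\nu$,
  solves $\dot p=(\ii(\omega-\Im k)-\bar hz)p+e$ with $e=0$, or
  $|e|\le2\varepsilon$ respectively. Hence $n=|p|/(1-|z|^2)$ satisfies
  $\dot n\le(|e|-\sigma n)/(1-|z|^2)$, and (ii) and (iii) follow. The
  computation for $c$ is the same.

  For (iv), equations \eqref{eq:riccati} and \eqref{eq:c} give
  $\frac\dd{\dd t}\log(1+cz)=\frac12(hc-\bar hz)$, which is
  \eqref{eq:primitive}. Therefore
  $\Phi'(z)=\exp\int_{t_1}^{t_2}(\ii(\omega-\Im k)-\bar hz)$ is a constant
  multiple of $(1+cz)^{-2}$. For an automorphism of the disc this implies
  the remaining claims.
\end{proof}

We will often use that a bounded harmonic function $U$ on $\C_+$ with
non-negative boundary values satisfies
\begin{equation}\label{eq:mass}
  \int_\R U\,\dd\omega=\pi\lim_{\sigma\to\infty}\sigma\,U(\ii\sigma),
\end{equation}
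by the Poisson formula and monotone convergence.

For $\Xi(z)=\sum\Xi_\ell z^\ell$ let
$\|\Xi\|_\Di^2=\sum_{\ell\ge1}\ell|\Xi_\ell|^2=\frac1\pi\int_{|z|<1}|\Xi'|^2$
be the Dirichlet seminorm. It is invariant under composition with
automorphisms of the disc. Each $u_\ell$ is the Fourier transform of a
function bounded by $2g\in L^1\cap L^2$, and $\mu$ has zero
$\omega$-marginal. Hence, if $\Xi(z,\omega)$ is bounded, its series
converges uniformly for $|z|=1$ and $\omega\in\R$, and
$\Xi_\ell\in\ee^{\ii\omega t}\Ha^2$ for $\ell\ge1$, then
\begin{equation}\label{eq:dual}
  \int\Xi\,\dd\mu=\sum_{\ell\ge1}\int_t^\infty\tilde\Xi_\ell\,u_\ell\,\dd\xi .
\end{equation}
By Lemma~\ref{lem:flow}(i), applied to $\Phi_t(z)-\Phi_t(0)$, the Taylor
coefficients of $\Phi_t^n$ of order $\ell\ge1$ lie in
$\ee^{\ii\omega t}\Ha^\infty$. For real $\omega$ we have
$|\Phi_t(0)|\le\tanh(\frac12\int_0^t|h|)<1$, so the Taylor series converges
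uniformly.

\begin{proof}[Proof of Lemma~\ref{lem:forcing}]
  (a) Let $n\ge1$, $\xi_0\ge-t$ and $\epsilon>0$. Apply \eqref{eq:dual} to
  $(1-\ii\omega)\Xi$, where
  \begin{equation*}
    \Xi=\frac{\Phi_t^n\,\ee^{\ii\omega\xi_0}}{(1-\ii\omega)(1-\ii\epsilon\omega)}.
  \end{equation*}
  The factor $1-\ii\omega$ acts as $1+\partial_\xi$ on $\tilde\Xi_\ell$,
  which lies in $H^1(\R)$ and is supported in $[t+\xi_0,\infty)$. We
  integrate by parts and use the Cauchy--Schwarz inequality together with
  $\|\Phi_t^n\|_\Di^2=n$ for real $\omega$. Letting $\epsilon\to0$ gives
  \begin{equation}\label{eq:modes}
    \Big|\int\Phi_t^n\,\ee^{\ii\omega\xi_0}\,\dd\mu\Big|\lesssim\sqrt n\,E(t+\xi_0).
  \end{equation}
  This proves the pointwise bound on $F$, and also (c) when
  $\|\mu\|_{p_0}<\infty$.

  Next let $\varphi$ be bounded with compact support in $[t,\infty)$, and
  put $\Xi=\int\varphi(\tau)\Phi_\tau\,\dd\tau$. For real $\omega$ and
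  $\tau<\tau'$, the invariance of the Dirichlet product gives
  $(\Phi_{\tau'},\Phi_\tau)_\Di=(\Phi_{\tau\to\tau'},z)_\Di=\Phi_{\tau\to\tau'}'(0)$.
  Thus
  \begin{equation*}
    \|\Xi\|_\Di^2=2\Re\Lambda(\omega),\qquad
    \Lambda(\omega)=\iint_{\tau<\tau'}\varphi(\tau')\overline{\varphi(\tau)}\,
    \Phi_{\tau\to\tau'}'(0,\omega)\,\dd\tau\,\dd\tau'.
  \end{equation*}
  By Lemma~\ref{lem:flow}(ii), $\Lambda\in\Ha^\infty$ and
  $|\Lambda(\ii\sigma)|\le\|\varphi\|_{L^2}^2/\sigma$. So \eqref{eq:mass}
  gives $\int\|\Xi\|_\Di^2\,\dd\omega\le2\pi\|\varphi\|_{L^2}^2$. In
  particular $\Xi_\ell\in\ee^{\ii\omega t}\Ha^2$ for $\ell\ge1$, and
  \eqref{eq:dual} yields $|\int\varphi F|\le\|\varphi\|_{L^2}E(t)$. The
  $L^2$ bound follows by duality.

  (b) Let $c=c(0)$ for $t_2=t$. By \eqref{eq:mobius},
  $|\Phi_t(z_1)-\Phi_t(z_2)|\le2|z_1-z_2|^{1/3}|1+cz_2|^{-1/3}$. We
  integrate this against an optimal coupling for each $\omega$ and apply
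  H\"older's inequality twice:
  \begin{equation*}
    |F(t)|\le2\W^{1/3}\Big(\int|1+cz|^{-1/2}\,\dd f_\stat\Big)^{2/3}
    \lesssim\W^{1/3}\av{\Re(1+c\beta)^{-1/2}}^{2/3}.
  \end{equation*}
  In the last step we used $|1+cz|^{-1/2}\le\sqrt2\Re(1+cz)^{-1/2}$. The
  function $\Re(1+c\beta)^{-1/2}$ is positive and harmonic in
  $\omega\in\C_+$, and it is $\lesssim1$ for $|\omega|\ge2a$. Its value at
  $2\ii a$ therefore bounds its integral over $[-2a,2a]$. As $g$ is bounded
  and integrable, the last average is $\lesssim1$.

  (c) Assume \eqref{eq:atoms}. We may replace $\Phi_t^n$ by
  $\Phi_t^n-\Phi_t(0)^n$. Then $f_\stat$ and the atoms of $f_\init$ each
  contribute a term $\int(\Phi_t(\beta)^n-\Phi_t(0)^n)\,m\,\dd\omega$ with
  $m\in L^1$, which tends to zero by \eqref{eq:RL}. Let $\pi_\omega$ be the
  non-atomic part of $f_{\init,\omega}$. By \eqref{eq:mobius}, replacing
  $\Phi_t(z)$ by $\Phi_t(\rho z)$ with $\rho<1$ changes its contribution by
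  at most
  \begin{equation*}
    2n\,\Big\langle\sup_{|c|\le1}\int\frac{1-\rho}{|1+c\rho z|}\,\dd\pi_\omega\Big\rangle .
  \end{equation*}
  This does not depend on $t$. It tends to zero as $\rho\to1$ by dominated
  convergence, since $\pi_\omega$ is uniformly small on short arcs. For
  fixed $\rho$, the $\ell$-th term of the Taylor series is bounded by
  $\rho^\ell$, and its integral tends to zero by \eqref{eq:RL}.
\end{proof}

\section{Volterra equation for the linearised evolution}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
  Let $T\ge1$, $\varphi\in L^2(T,2T)$ and
  $v=\int\ee^{-\lambda\tau}\varphi(\tau)\,\dd\tau$. Since
  $\Re\lambda\ge\Im\omega$, we have $v\in\ee^{\ii\omega T}\Ha^\infty$. For
  locked $\omega$ we have $|v|^2\le\|\varphi\|_{L^2}^2/(2\lambda)$, which is
  integrable. For drifting $\omega$, $v$ is the Fourier transform of
  $\varphi$ in the variable $\ii\lambda\in\R$, and
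  $|\dd\omega|\le|\dd\lambda|$. Hence $\|v\|_0\lesssim\|\varphi\|_{L^2}$.
  Applying \eqref{eq:pair1} to $\beta^mv$ gives
  $\|\kappa_m\|_{L^2(T,2T)}\lesssim T^{-s}$. As $s>1/2$ and
  $|\kappa_m|\le1$, it follows that $\kappa_m\in L^1$.

  For $\Re\zeta>0$ we have $J_m(\zeta)=\av{\beta^m/(\zeta+\lambda)}$. By
  dominated convergence along $\zeta>0$ this also holds at $\zeta=0$, so
  that
  \begin{equation}\label{eq:K0}
    \Big(\int_0^\infty\Ke\Big)\eta=\av{V_{K\eta}(\beta)/\lambda}.
  \end{equation}
  From $a\chi=2\lambda\beta$ and $\av\beta=r_\stat$ we get
  $1-\frac K2(J_0+J_2)=\zeta J_1/r_\stat$. With $X=1-\frac K2(J_0-J_2)$ this
  gives
  \begin{equation*}
    D=\frac\zeta{2r_\stat}\big(J_1X^\sharp+J_1^\sharp X\big),
  \end{equation*}
  so $D/\zeta$ is continuous. In the coordinates $(\eta,\bar\eta)$ the
  matrix $\Id-\Lap\Ke$ has rows $(P,Q)$ and $(Q^\sharp,P^\sharp)$, where
  $P+Q=X$ and $P-Q=(\zeta+a)J_1/r_\stat$. Therefore
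  \begin{equation*}
    \det\big(\Id-\Lap\Ke(\zeta)\big)=(\zeta+a)\,\frac{D(\zeta)}\zeta .
  \end{equation*}
  Under linear stability this has no zero in $\Re\zeta\ge0$. By the
  Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS}, an integrable
  matrix kernel with this property has an integrable resolvent $R$. Put
  $M=2+2\|R\|_{L^1}$. By a Neumann series, every kernel within
  $L^1$-distance $1/M$ of $\Ke$ has a resolvent of norm at most $M-1$. For
  large $T$, and then small $\gamma$, this applies to
  $\ee^{\gamma\tau}\Ke1_{[0,T]}$, whose resolvent is
  $\ee^{\gamma\tau}R_T$.
\end{proof}

\section{Nonlinear Plancherel inequality}

We show that a multiple of $\Psi$ has non-negative real part, so that
\eqref{eq:mass} becomes a sum rule. A second holomorphic function then
converts the sum rule into the bound on $w$.

\begin{proof}[Proof of Proposition~\ref{prop:plancherel}]
  We take $\tau=0$, drop this index, and put $I=\int_0^t|k|^2$. The
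  coordinate
  \begin{equation*}
    y=\frac{\alpha-\beta}{1+\alpha\beta},\qquad\text{for which}\qquad
    1+\alpha\beta=\frac\chi{1-\beta y},\quad w=\frac{\chi y}{1-\beta y},
  \end{equation*}
  linearises the flow for $k=0$. Indeed,
  $\ii\omega\alpha+\frac a2(1-\alpha^2)=-\frac a{2\beta}w(1+\alpha\beta)$,
  which gives
  \begin{equation}\label{eq:yL}
    \dot y=-\lambda y+\frac{\chi V_k(\alpha)}{(1+\alpha\beta)^2},\qquad
    \dot L=-\frac a2w+\frac{\beta V_k(\alpha)}{1+\alpha\beta}.
  \end{equation}
  Set
  $G(z)=\bar kz+\frac{2\beta V_k(z)}{1+z\beta}
  =\frac{\beta k+(\bar k+\beta\bar k-\beta k)z}{1+z\beta}$. By
  \eqref{eq:Psi}, \eqref{eq:yL} and $a/\lambda=2\beta/\chi$,
  \begin{equation}\label{eq:Psidot}
    \dot\Psi=G(\alpha)-G(\beta)=\frac{(1+\beta)(\bar k-k\beta)}\chi\,y,
    \qquad G(\beta)=\frac a\lambda(\Re k-\ii\beta\Im k),
  \end{equation}
  and $\Psi=2L+\int_0^t(\bar h\alpha-a\beta-G(\beta))$. At time $t$ we
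  consider the two holomorphic functions
  \begin{equation*}
    Z=\frac{\ii\lambda}\omega\Psi=\frac\chi{1-\beta^2}\Psi,\qquad B=-wy.
  \end{equation*}

  \emph{Step 1: behaviour at infinity.} For $\omega=\ii\sigma$ with
  $\sigma\ge2a$ we have $|\beta|\le1/2$ and $\lambda\ge\sigma$. By
  \eqref{eq:yL}, $|y(t)|^2\lesssim I/\sigma$ and
  $\int_0^t|y|^2\lesssim I/\sigma^2$. With \eqref{eq:Psidot} this gives
  \begin{equation}\label{eq:infinity}
    |Z(\ii\sigma)|+|B(\ii\sigma)|\lesssim I/\sigma .
  \end{equation}

  \emph{Step 2: boundary values of $Z$.} Let $\omega$ be drifting. Then
  $\bar\beta=-\beta$, and $a\beta+G(\beta)$ is imaginary. With
  \eqref{eq:modulus} we find
  \begin{equation*}
    \Re\Psi=\log\frac{|1-\alpha\bar\beta|^2}{(1-|\alpha|^2)(1-|\beta|^2)}=-\log(1-|y|^2).
  \end{equation*}
  Here $\chi=1-|\beta|^2>0$ and $1-\beta^2\in[1,2]$, so that
  \begin{equation}\label{eq:Zdrift}
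    \Re Z\ge\tfrac12\chi|y|^2\qquad\text{for }|\omega|>a.
  \end{equation}

  Let $\omega$ be locked. Write $\alpha=\ee^{\ii\theta}$, where $\theta$ is
  the real solution of $\dot\theta=\omega-\Im k-\Im(\bar h\ee^{\ii\theta})$
  with $\theta(0)=\psi$, and put $\vartheta=\theta(t)+\psi$.
  Differentiating the equation in $\omega$ shows
  $\partial_\omega\theta\ge0$, so that
  $\partial_\omega\vartheta\ge\partial_\omega\psi=1/\lambda$. Since
  $V_k(1)=0$, we have $\alpha\equiv\beta=1$ at $\omega=0$, and thus
  $\vartheta(0)=0$. The zeros of $1+\alpha\beta=1+\ee^{\ii\vartheta}$ in
  $(-a,a)$ therefore form a finite set of simple zeros $\omega_j\ne0$. Away
  from them let $N(\omega)$ be the integer with
  $|\vartheta-2\pi N|<\pi$. It has the sign of $\omega$, and $|N|$ is the
  number of $\omega_j$ between $0$ and $\omega$. As
  $\Im(a\beta+G(\beta))=\omega-\Im k$, we obtain
  \begin{equation*}
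    \Im\Psi=(\vartheta-2\pi N-2\psi)-(\theta(t)-\psi)=-2\pi N,
  \end{equation*}
  and hence
  \begin{equation}\label{eq:Zlock}
    \Re Z=2\pi\lambda N/\omega\ge0\qquad\text{for }|\omega|<a,\ \omega\notin\{0,\omega_j\}.
  \end{equation}

  \emph{Step 3: the sum rule.} We check that $\Re Z$ is bounded on $\C_+$.
  The function $\Psi$ is holomorphic in a full neighbourhood of $\omega=0$
  and vanishes there, so $Z$ is bounded near $0$. Outside such a
  neighbourhood $1/(1-\beta^2)$ is bounded. So are $\chi\log\chi$,
  $\chi/\lambda$, $w$ and $\arg(1+\alpha\beta)$. The only remaining term of
  $\Re Z$ is
  \begin{equation*}
    2\Re\Big(\frac\chi{1-\beta^2}\Big)\log|1+\alpha\beta|
    =2\,\frac{1-|\beta|^4}{|1-\beta^2|^2}\log|1+\alpha\beta|,
  \end{equation*}
  which is bounded because $1-|\beta|\le|1+\alpha\beta|\le2$. Now
  \eqref{eq:mass} and \eqref{eq:infinity} give
  \begin{equation}\label{eq:sumrule}
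    \int_\R\Re Z\,\dd\omega\lesssim I.
  \end{equation}
  Since $Z(\ii\sigma)\to0$, we have
  $Z(\omega)=\frac\ii\pi\int\frac{\Re Z(x)}{\omega-x}\,\dd x$. Minkowski's
  inequality gives $\|Z\|_\sigma\lesssim\sigma^{-1/2}I$. On the line
  $\Im\omega=\sigma\le1$ we have $|\omega/\lambda|\lesssim\sigma^{-1/2}$,
  and the bound on $\Psi$ follows.

  For later use let $\lambda_j=\lambda(\omega_j)$. As
  $\int_{|\omega_j|}^a\lambda\omega\,\dd\omega=\lambda_j^3/3$, equations
  \eqref{eq:Zlock} and \eqref{eq:sumrule} imply
  \begin{equation}\label{eq:LT}
    \sum_j\lambda_j^3\lesssim I.
  \end{equation}

  \emph{Step 4: boundary values of $B$.} For locked $\omega$ we have
  $w^2=-|w|^2\ee^{\ii\vartheta}$. Thus
  $B=|w|^2\ee^{\ii\vartheta}/(1+\ee^{\ii\vartheta})$ and $2\Re B=|w|^2$.

  For drifting $\omega$ put $v=\beta y$. Then $\chi\le1-|v|^2$ and
  $B=\chi|\beta|^{-2}v^2/(1-v)$. Every $v$ in the open disc satisfies
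  \begin{equation*}
    \frac{1-|v|^2}{|1-v|^2}\le2\Re\frac1{1-v},\qquad
    \frac{\big||v|^2-v^2\big|}{|1-v|}=\frac{2|v||\Im v|}{|1-v|}\le4|v|^2,
  \end{equation*}
  where the last bound follows by distinguishing $|v|\le1/2$ and
  $|v|>1/2$. Therefore
  \begin{equation*}
    |w|^2=\frac{\chi^2|v|^2}{|\beta|^2|1-v|^2}
    \le\frac\chi{|\beta|^2}\Big(2\Re\frac{v^2}{1-v}+8|v|^2\Big)
    =2\Re B+8\chi|y|^2 .
  \end{equation*}
  Together with \eqref{eq:Zdrift} and \eqref{eq:Zlock}, we have shown
  \begin{equation}\label{eq:majorant}
    |w|^2\le2\Re B+16\Re Z\qquad\text{a.e.\ on }\R .
  \end{equation}

  \emph{Step 5: conclusion.} Near $\omega=\pm a$, the functions $\omega$,
  $\beta$ and $\alpha$ are holomorphic in the local coordinate $\lambda$,
  so $y$ is meromorphic in $\lambda$. It has no pole at $\lambda=0$, since
  $|y|<1$ for drifting $\omega$. Also $y$ is bounded for $|\omega|\ge2a$.
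  Hence the only singularities of $B=-w^2/(1+\alpha\beta)$ in the closed
  half-plane at which it is unbounded are simple poles at the $\omega_j$.
  There $w=-2\lambda_j/a$, and the polar part is
  \begin{equation*}
    -\frac{\ii\varrho_j}{\omega-\omega_j},\qquad
    0<\varrho_j=\frac{4\lambda_j^2}{a^2\,\partial_\omega\vartheta(\omega_j)}\le\frac{4\lambda_j^3}{a^2}.
  \end{equation*}
  The polar parts are imaginary on $\R$. Thus
  \begin{equation*}
    U=2\Re\Big(B+\sum_j\frac{\ii\varrho_j}{\omega-\omega_j}\Big)+16\Re Z
  \end{equation*}
  is bounded and harmonic, with $U\ge|w|^2$ on $\R$ by
  \eqref{eq:majorant}. By \eqref{eq:mass}, \eqref{eq:infinity} and
  \eqref{eq:LT},
  \begin{equation*}
    \int_\R|w|^2\,\dd\omega\lesssim I+\sum_j\varrho_j\lesssim I.
  \end{equation*}
  As $w\in\Ha^\infty$, this also shows $w\in\Ha^2$.
\end{proof}

\section{Estimates for the order parameter and the angle}

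By Lemma~\ref{lem:flow}(i), the difference $w_{t-2S}(t)-w_{t-S}(t)$ lies in
$\ee^{\ii\omega S}\Ha^2$. Proposition~\ref{prop:plancherel} and
\eqref{eq:pair1} therefore bound the memory by
\begin{equation}\label{eq:memory}
  |\av{w_{t-2S}(t)-w_{t-S}(t)}|\lesssim S^{-s}\|k\|_{L^2(t-2S,t)}.
\end{equation}
The left-hand side vanishes for $S\ge t$, because $w_\tau=w_0$ for
$\tau\le0$.

\begin{proof}[Proof of Lemma~\ref{lem:eta}]
  Let $T\ge1$ be large, and extend $\eta$ by zero to negative times. We
  write \eqref{eq:split} as $\eta=(\Ke1_{[0,T]})\star\eta+Q_T+F$ with
  \begin{equation*}
    Q_T(t)=\Big\langle w_{t-T}(t)-\int_{t-T}^t\ee^{-\lambda(t-\tau)}V_{k(\tau)}(\beta)\,\dd\tau\Big\rangle
    +\av{w_0(t)-w_{t-T}(t)}.
  \end{equation*}
  For real $\omega$ we have $\Re\lambda\ge0$ and $|w|\le2$. By \eqref{eq:w}
  and Gronwall's lemma, $|w_{t-T}|\le C_T\int_{t-T}^t|k|$ on $[t-T,t]$.
  Using \eqref{eq:w} again, the function in the first average is bounded by
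  $C_T(\int_{t-T}^t|k|)^2$, uniformly in $\omega$. Summing
  \eqref{eq:memory} over $S=2^jT$, $j\ge0$, we arrive at
  \begin{equation}\label{eq:Q}
    |Q_T(t)|\le C_T\varepsilon_0\|\eta\|_{L^2(t-T,t)}
    +C\sum_{S=2^jT<t}S^{-s}\|\eta\|_{L^2(t-2S,t)},
  \end{equation}
  with $C$ independent of $T$.

  Let $M$ and $\gamma$ be given by Lemma~\ref{lem:linear}. We use the
  weight $p(t)=(1+t/A)^b$ with $A=\max(T,s/\gamma)$. It satisfies
  \begin{equation*}
    p(t)\le p(t-\tau)(1+\tau/A)^b\le p(t-\tau)\ee^{\gamma\tau}\qquad\text{for }0\le\tau\le t.
  \end{equation*}
  With all norms taken over a bounded interval $(0,t')\subset(0,t_*)$, it
  follows that
  \begin{equation}\label{eq:resolved}
    \|p\eta\|_{L^q}\le M\big(\|pQ_T\|_{L^q}+\|pF\|_{L^q}\big).
  \end{equation}
  We claim that, in all three cases and with $C$ independent of $T$,
  \begin{equation}\label{eq:claim}
    \|pQ_T\|_{L^q}\le\big(C_T\varepsilon_0+CT^{1/2-s}\big)\|p\eta\|_{L^q}.
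  \end{equation}
  This is clear for the first term of \eqref{eq:Q}, as $A\ge T$.

  For $q=2$, the term $S=2^jT$ of the sum contributes at most
  $S^{-s}(2S)^{1/2}(1+2S/A)^b\|p\eta\|_{L^2}$, where the prefactor is
  $\lesssim T^{1/2-s}2^{j(1/2-s+b)}$. This is summable in $j$, since $b=0$
  or $b\le s/2<s-1/2$.

  For $q=\infty$, each term with $4S\le t$ contributes
  $\lesssim S^{1/2-s}\|p\eta\|_{L^\infty}$. There are at most two other
  terms. They occur only for $t>T$ and contribute
  \begin{equation*}
    \lesssim t^{-s}p(t)\,\|1/p\|_{L^2(0,t)}\,\|p\eta\|_{L^\infty}.
  \end{equation*}
  For $t\le A$ the prefactor is $\lesssim t^{1/2-s}$. For $t>A$ we use
  $p(t)/p(\tau)\le(2t/(A+\tau))^s$ and find that it is
  $\lesssim A^{1/2-s}$. Both are at most $T^{1/2-s}$, which proves
  \eqref{eq:claim}.

  We now fix $T$, and then $\varepsilon_0$, so that the constant in
  \eqref{eq:claim} is at most $1/(2M)$. Then \eqref{eq:resolved} gives the
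  stated estimates. If $t_*=\infty$, dominated convergence in \eqref{eq:Q}
  shows in the same way that $\limsup|Q_T|\le\limsup|\eta|/(2M)$. If also
  $F\to0$, then $\limsup|\eta|\le\frac12\limsup|\eta|$, so $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
  Put $t_0=t/2$, $\varepsilon=\sup_{[t_0,2t]}|k|$ and
  $I=\int_{t_0}^{2t}|k|^2$. Multiplying \eqref{eq:split} by
  $\bar h=a+K\bar\eta$ and integrating gives
  \begin{equation}\label{eq:three}
    a\int_{t_1}^{t_2}\eta+K\int_{t_1}^{t_2}|\eta|^2
    =\Big\langle\int_{t_1}^{t_2}\bar hw_{t_0}\Big\rangle+\av Y+\int_{t_1}^{t_2}\bar hF,
    \qquad Y=\int_{t_1}^{t_2}\bar h(\alpha_0-\alpha_{t_0}).
  \end{equation}
  Let $c=c(t_1)$ be given by \eqref{eq:c}. For real $\omega$, the Schwarz
  lemma gives $|\Phi_{t_1\to t_2}(0)-\Phi_{t_1\to t_2}(\beta)|\le2|\beta|$,
  and so $|c|\le3|\beta|+|w_{t_1}(t_2)|$. By
  Proposition~\ref{prop:plancherel},
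  \begin{equation}\label{eq:H2}
    \|c\|_\sigma+\|\alpha_0(t_1)\|_\sigma+\|\alpha_{t_0}(t_1)\|_\sigma\lesssim1
    \qquad\text{for all }\sigma\ge0.
  \end{equation}
  The same holds if $k$ is replaced by $\nu k$ on $[t_0,t_2]$, with
  $\nu\in[0,1]$.

  \emph{Step 1: the recent past.} By \eqref{eq:Psi},
  \begin{equation*}
    v:=\int_{t_1}^{t_2}\Big(\bar hw_{t_0}-\frac a\lambda V_k(\beta)\Big)
    =\Big[\Psi_{t_0}-2L_{t_0}\Big]_{t_1}^{t_2}.
  \end{equation*}
  The function $L_{t_0}$ vanishes for $\nu=0$. Hence
  Lemma~\ref{lem:flow}(iii) gives
  $|L_{t_0}|\le4\varepsilon|\beta|/\Im\omega$ on $[t_0,t_2]$. With
  Proposition~\ref{prop:plancherel} we obtain
  $\|v\|_\sigma\lesssim(\varepsilon+I)/\sigma$ for $\sigma\le1$. We apply
  \eqref{eq:pair2} with $T=0$ to $v(\cdot+\ii\epsilon)\in\Ha^2$ and let
  $\epsilon\to0$. The limit is justified by dominated convergence, as
  $|\lambda(\omega+\ii\epsilon)|\ge|\lambda(\omega)|$. This gives
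  $|\av v|\lesssim\varepsilon+I$. By \eqref{eq:K0}, this means
  \begin{equation}\label{eq:recent}
    \Big\langle\int_{t_1}^{t_2}\bar hw_{t_0}\Big\rangle
    =a\Big(\int_0^\infty\Ke\Big)\int_{t_1}^{t_2}\eta+O(\varepsilon+I).
  \end{equation}

  \emph{Step 2: the remote past.} We have $Y\in\ee^{\ii\omega t/2}\Ha^2$ by
  Lemma~\ref{lem:flow}(i), and by \eqref{eq:primitive}
  \begin{equation*}
    Y=2\log\big(1+c\,\alpha_0(t_1)\big)-2\log\big(1+c\,\alpha_{t_0}(t_1)\big).
  \end{equation*}
  Let $\Im\omega=\sigma>0$, and replace $k$ by $\nu k$ on $[t_0,t_2]$. For
  $z=\alpha_0(t_1)$ and $z=\alpha_{t_0}(t_1)$, Lemma~\ref{lem:flow}(iii)
  gives $|\partial_\nu\log(1+cz)|\le4\varepsilon\sigma^{-1}(|c|+|z|)$. We
  mark the quantities for $\nu=0$ by a superscript $0$. Then \eqref{eq:H2}
  shows $\|Y-Y^0\|_\sigma\lesssim\varepsilon/\sigma$.

  For $\nu=0$ we have $\alpha_{t_0}=\beta$. Let $y$ and $L$ be the
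  functions in \eqref{eq:yL} associated with $\alpha_0$. Then
  \begin{equation*}
    Y^0=2L^0(t_1)-2L^0(t_2),\qquad L^0=-\log(1-\beta y^0),\qquad
    y^0(\tau)=\ee^{-\lambda(\tau-t_0)}y(t_0).
  \end{equation*}
  With $n=1/(1-|\beta|^2)$ we have $|y(t_0)|\le2n|w_0(t_0)|$, and
  $\Re\lambda\ge n\sigma$ by \eqref{eq:beta}. For $\tau\ge t$ it follows
  that
  \begin{equation*}
    |y^0(\tau)|\le2n\,\ee^{-n\sigma t/2}|w_0(t_0)|\lesssim\frac{|w_0(t_0)|}{\sigma t}.
  \end{equation*}
  Since $|\Im L^0|<\pi$, the logarithm above is the principal one, and
  $|\Im L^0|\lesssim|y^0|$. The real and imaginary parts of an $\Ha^2$
  function have equal $L^2$ norms. By Proposition~\ref{prop:plancherel} we
  conclude that $\|Y^0\|_\sigma\lesssim\|k\|_{L^2(0,t)}/(\sigma t)$. Now
  \eqref{eq:pair2} with $T=t/2$ gives
  \begin{equation}\label{eq:remote}
    |\av Y|\lesssim t^{1-s}\varepsilon+t^{-s}\|k\|_{L^2(0,t)}.
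  \end{equation}

  \emph{Step 3: the forcing.} We have
  $\int_{t_1}^{t_2}\bar hF=\int\Xi\,\dd\mu$ with
  $\Xi=\int_{t_1}^{t_2}\bar h\,\Phi_\tau\,\dd\tau$. By the proof of
  Lemma~\ref{lem:forcing}(a), formula \eqref{eq:dual} applies to $\Xi$. By
  \eqref{eq:primitive}, $\Xi$ equals $2\log(1+c\,\Phi_{t_1}(z))$ up to a
  term independent of $z$.

  Let $\Im\omega=\sigma>0$. As $\Phi_{t_1}$ maps the disc injectively into
  itself,
  \begin{equation*}
    \|\Xi\|_\Di^2\le4\|\log(1+cz)\|_\Di^2=-4\log(1-|c|^2).
  \end{equation*}
  Moreover, $\Phi_{t_1}$ maps the closed disc into the open disc. So
  $\Phi_{t_1}(z)=A_1(\rho A_2(z))$ with automorphisms $A_1,A_2$, and
  $0<\rho\le\ee^{-\sigma t}$ by Lemma~\ref{lem:flow}(ii). The function
  $1+cA_1(z)$ is a constant multiple of $(1+q_1z)/(1+q_2z)$ with
  $|q_1|,|q_2|<1$. Hence also $\|\Xi\|_\Di^2\le-16\log(1-\rho^2)$. Using the
  first bound for $|c|\le1/2$ and the second otherwise, we find
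  \begin{equation*}
    \|\Xi\|_\Di^2\lesssim|c|^2\log\Big(2+\frac1{\sigma t}\Big).
  \end{equation*}
  Take $\sigma=1/S$ with $S=2^jt$ and integrate over $\Re\omega$. By
  \eqref{eq:H2}, $\sum_\ell\ell\int_S^{2S}|\tilde\Xi_\ell|^2\,\dd\xi\lesssim1+j$.
  Thus \eqref{eq:dual} yields
  \begin{equation}\label{eq:force}
    \Big|\int_{t_1}^{t_2}\bar hF\Big|\lesssim\sum_{j\ge0}\sqrt{1+j}\,E(2^jt).
  \end{equation}

  We insert \eqref{eq:recent}, \eqref{eq:remote} and \eqref{eq:force} into
  \eqref{eq:three}. Since $\Id-\int_0^\infty\Ke$ is invertible by
  Lemma~\ref{lem:linear}, the claim follows.
\end{proof}

\section{Bootstrap argument}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rough}]
  By Lemma~\ref{lem:forcing}, $\sup|F|\lesssim\|\mu\|_{p_0}$ and
  $\sup|F|\lesssim\W^{1/3}$, whatever the solution is. Choose $\delta$ so
  small that $|\eta(0)|=|F(0)|<\varepsilon_0$ and that Lemma~\ref{lem:eta}
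  improves $|\eta|\le\varepsilon_0$ on $[0,t_*)$ to
  $|\eta|\le\varepsilon_0/2$. By continuity, $|\eta|\le\varepsilon_0$ for
  all times. Lemmas~\ref{lem:forcing} and~\ref{lem:eta} then give the
  bounds in Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:rough}. They
  also give $\eta\to0$ if $\|\mu\|_{p_0}<\infty$ or \eqref{eq:atoms} holds.

  For the weak convergence it suffices, by L\'evy's continuity theorem, to
  test $R_{\Theta(t)}f(t)-f_\stat$ against
  $\ee^{\ii n\theta+\ii\omega\xi}$ with $n\ge1$ and $\xi\in\R$. For any
  $T\le t$ the result is
  \begin{equation*}
    \int\Phi_t^n\,\ee^{\ii\omega\xi}\,\dd\mu
    +\big\langle(\alpha_0(t)^n-\alpha_{t-T}(t)^n)\ee^{\ii\omega\xi}\big\rangle
    +\big\langle(\alpha_{t-T}(t)^n-\beta^n)\ee^{\ii\omega\xi}\big\rangle .
  \end{equation*}
  The first term tends to zero by Lemma~\ref{lem:forcing}(c). The second is
  small for large $T$, uniformly in $t$, by Lemma~\ref{lem:flow}(i) and
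  \eqref{eq:RL}. For fixed $T$ the third tends to zero, because
  $|w_{t-T}(t)|\le C_T\int_{t-T}^t|k|$.

  It remains to prove Theorem~\ref{thm:main}(ii). Integrating
  Lemma~\ref{lem:forcing}(a) in $t$ gives
  $\|(1+t)^{b'}F\|_{L^2}\lesssim\|\mu\|_{p_{b'}}$ for $0\le b'\le s$. By
  Lemma~\ref{lem:eta}, $\|\eta\|_{L^2}\lesssim\|\mu\|_{p_0}$, so that
  $\|\eta\|_{L^2}\le1$ for small $\delta$, and
  \begin{equation*}
    \int_{t/2}^\infty|\eta|^2\lesssim t^{-b}\|\mu\|_{p_{b/2}}^2
    \le t^{-b}\|\mu\|_{p_0}\|\mu\|_{p_b}.
  \end{equation*}
  Since $0<b\le s$, every term on the right-hand side of
  Lemma~\ref{lem:phase} is $\lesssim_bt^{-b}\|\mu\|_{p_b}$. As
  $\dot\Theta=K\Im\eta$, this bounds the oscillation of $\Theta$ on
  $[t,2t]$ for $t\ge1$. Summing over dyadic intervals, and using (i) on
  $[0,1]$, shows that $\Theta$ converges at the stated rate. Finally
  $|r-r_\infty|\le|\eta|+r_\stat|\Theta-\Theta_\infty|$.
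\end{proof}

The lower bound comes from a perturbation of the drifting oscillators which
unmixes at a prescribed time.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  As $g$ is continuous, there is a non-zero
  $\varphi\in C_c^\infty(\{|\omega|>a\})$ with $0\le\varphi\le g$. For
  drifting $\omega$ the variable $y=(z-\beta)/(1+\beta z)$, with
  $z=\ee^{\ii\theta}$, is uniformly distributed on the unit circle under
  $f_{\stat,\omega}$. Given $t\ge2$ and a small $\epsilon>0$, put
  \begin{equation*}
    \mu=\epsilon\,\varphi(\omega)\,\Re\big(\ee^{\lambda t}\bar y\big)\,
    f_{\stat,\omega}(\dd\theta)\,\dd\omega .
  \end{equation*}
  Then $f_\stat+\mu$ is a probability measure with velocity distribution
  $g$. Since $z=\beta+\chi y+O(y^2)$ as a power series in $y$, the function
  $u_\ell$ is the Fourier transform of
  $\frac\epsilon2\ell\beta^{\ell-1}\chi\varphi\,\ee^{\lambda t}$. On the
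  support of $\varphi$, the functions $\lambda$ and $\beta$ are smooth,
  $\lambda$ is imaginary, and $|\beta|$ stays away from $1$. Hence
  $\|\mu\|_{p_0}\lesssim\epsilon$ and $\|\mu\|_{p_b}\lesssim\epsilon t^b$.

  By Theorem~\ref{thm:main}, $\sup|\eta|\lesssim\epsilon$. So, as
  $\epsilon\to0$ with $t$ fixed, $\Phi_t$ converges to the flow for $k=0$,
  which is $\beta+\chi\ee^{-\lambda t}y+O(y^2)$. Therefore
  $F(t)/\epsilon\to\frac12\int\chi\varphi\,\dd\omega>0$, and this limit does
  not depend on $t$.

  Applying Proposition~\ref{prop:plancherel} and \eqref{eq:memory} to the
  control $k1_{[t/2,t]}$ gives
  $|\av{w_{t/2}(t)}|\lesssim\sup_{[t/2,t]}|\eta|$. By \eqref{eq:memory} with
  $S=t/2$ and $\|\eta\|_{L^2}\lesssim\epsilon$, we have
  $|\av{w_0(t)-w_{t/2}(t)}|\lesssim t^{-s}\epsilon$. Hence \eqref{eq:split}
  shows
  \begin{equation*}
    \epsilon\lesssim|F(t)|\lesssim\sup_{[t/2,t]}|\eta|+t^{-s}\epsilon .
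  \end{equation*}
  For large $t$ this gives
  $\sup_{[t/2,t]}|\eta|\gtrsim\epsilon\gtrsim t^{-b}\|\mu\|_{p_b}$.

  Now let $s>1$ and $b>0$, and put $\Delta=\sup_{[t/4,t]}|r-r_\infty|$ and
  $\phi=\Theta-\Theta_\infty$. By Theorem~\ref{thm:main}(ii),
  $|\phi|\lesssim_b\epsilon t^b$, so $|\phi|\le1$ for small $\epsilon$. On
  $[t/4,t]$ we have $\dot\phi=-a\sin\phi+O(\Delta)$ by \eqref{eq:frame}. It
  follows that
  \begin{equation*}
    |\eta|\le\Delta+r_\stat|\phi|\lesssim_b\Delta+\ee^{-at/8}t^b\epsilon
    \qquad\text{on }[t/2,t].
  \end{equation*}
  For large $t$ this forces $\Delta\gtrsim_b\epsilon$.
\end{proof}

\end{document}
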